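\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\S{\mathbb S}
\def\Z{\mathbb Z}
\def\B{\mathbb B}
\def\CP{\mathbb{CP}}
\def\M{\mathbf M}
\def\Vol{\operatorname{Vol}}

\begin{document}

\title{Volume minimizing Lagrangian cycles that are not special in Calabi-Yau manifolds of holonomy $SU(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A compact special Lagrangian submanifold of a Calabi-Yau $n$-fold is calibrated, so it has the least volume in its homology class [8]. The most direct way of looking for such submanifolds is the program of R. Schoen and J. Wolfson [18]: minimize the volume among the {\em Lagrangian} cycles of a given class. It rests on the fact that a smooth minimizer has zero mean curvature, and is therefore a union of special Lagrangian submanifolds. The basic question is whether this conclusion survives when no smoothness is assumed.

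In [18], the existence and regularity theory was developed for $n=2$, where minimizers may have finitely many conical singularities. In [19], Wolfson found a class of a K3 surface whose Lagrangian minimizer is not regular, and in [10], M. Micallef and Wolfson showed that unconstrained minimizers in a K3 surface need not be sums of calibrated surfaces. These arguments depend on the identification of special Lagrangian surfaces with holomorphic curves, which has no analogue for $n\geq3$. Products with flat tori only give manifolds of reducible holonomy.

More recently, G. Orriols [13] has obtained minimizers of the Legendrian version of the problem in every dimension, smooth on a dense open set, and Q. Ding [6] has developed a regularity theory for Hamiltonian stationary currents with bounded single-valued angle. As far as we know, the question above has remained open for Calabi-Yau manifolds of holonomy $SU(n)$, $n\geq3$, and in particular for Calabi-Yau threefolds.

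We answer it in the negative for every $n\geq3$. Our manifolds are smooth hypersurfaces
\[
X\subset\CP^1\times\CP^1\times\CP^{n-1}
\]
of tridegree $(2,2,n)$, with Ricci-flat metrics whose Kaehler classes are close to a fixed one. In Theorem 2 we find a constant $c=c(n)>0$ and, for each $\varepsilon\in(0,c)$, such an $X$ with a non-zero class $\beta\in H_n(X,\Z)$ for which the following holds: {\em $\beta$ is represented by an immersed Lagrangian sphere of volume less than $\varepsilon$, whereas every stationary Lagrangian cycle of $X$ that is not null-homologous has volume at least $c$.} No regularity is assumed of these cycles.

The construction has two parts. In Theorem 1 we perform a surgery on a Lagrangian submanifold adding as little volume as we wish. In section 4 we degenerate $\CP^1\times\CP^1$ to a quadric cone, which produces a small special Lagrangian $\S^2\times\S^{n-2}$ in $X$, and we turn it into a sphere by this surgery. Then we give the two projective lines slightly different areas. The sphere persists as a Lagrangian immersion. On the other hand, small stationary cycles are confined to the region where $X$ degenerates, and the hard Lefschetz theorem shows that this region no longer contains any homologically non-trivial Lagrangian cycle.

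In Corollary 1 we deduce that every component of every Lagrangian minimizer in $\beta$ is singular and non-stationary, and that no unconstrained minimizer in $\beta$ is Lagrangian. In Corollary 2 we show that the weak mean curvature flow of our sphere, whose Maslov class is zero, cannot keep both its homology class and the Lagrangian condition.

\section{Lagrangian cycles in Calabi-Yau manifolds}

Let $X$ be a compact Kaehler manifold of complex dimension $n$ with trivial canonical bundle. Each Kaehler class contains exactly one Ricci-flat Kaehler form $\omega$ (see [20]), and by the implicit function theorem $\omega$ depends smoothly on the class. We normalize the holomorphic volume form $\Omega$ so that it restricts to $e^{i\theta}$ times the volume form on every oriented Lagrangian submanifold. Then $|\Omega\wedge\bar\Omega|$ is a dimensional constant times $\omega^n$. The Lagrangian angle $\theta$ and the mean curvature vector are related by $H=J\nabla\theta$.

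We shall use three well-known facts. The first (see [8]) is that {\em a compact connected oriented Lagrangian submanifold $L$ is minimal if and only if it is special Lagrangian, that is, $\theta$ is constant, and then $\Vol(L)=|\int_L\Omega|$.} The second (see [18]) is that {\em a Lagrangian immersion of a closed manifold which is critical for the volume among Lagrangian immersions is minimal}. Indeed, $d\theta$ is closed, so $H$ is the velocity of a Lagrangian deformation. The third (see for instance [3]) is that {\em if $\kappa$ is an antiholomorphic involution of $X$ with $\kappa^*[\omega]=-[\omega]$, its fixed set is a totally geodesic Lagrangian submanifold}. This holds because $\kappa^*\omega=-\omega$ by the uniqueness of the Ricci-flat metric.

By a {\em cycle} we mean an integral $n$-current $T$ in $X$ with $\partial T=0$. We write $\|T\|$ for its mass measure and $\M(T)=\|T\|(X)$. The cycle is {\em Lagrangian} if almost all its tangent planes are Lagrangian, or equivalently if
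\[
T(\omega\wedge\alpha)=0\quad\hbox{for every smooth $(n-2)$-form $\alpha$.}
\]
This condition is closed under weak convergence. Hence, by the compactness theorem of [7], {\em every homology class that contains a Lagrangian cycle contains a Lagrangian cycle of least mass}. We call it a {\em Lagrangian minimizer}.

A cycle is {\em stationary} if its associated integral varifold is stationary. This is the case for every cycle of least mass in its homology class, and so for every {\em special Lagrangian cycle}, that is, every cycle calibrated by $\Re(e^{-i\theta}\Omega)$ for some constant $\theta$. A {\em component} of $T$ is a non-zero cycle $T_1$ such that $\M(T)=\M(T_1)+\M(T-T_1)$. In particular, a non-zero cycle is a component of itself.

We need two further known results. The first is a standard consequence of the monotonicity formula.

\vspace{0.2cm}

{\sc Proposition A} ([1])

{\em Given $\rho,\Lambda>0$, there is $c=c(n,\rho,\Lambda)>0$ with the following property. Let $q$ be a point of a closed Riemannian $2n$-manifold. Suppose that the injectivity radius at $q$ is at least $\rho$ and that the sectional curvatures lie in $[-\Lambda,\Lambda]$ on the ball of radius $\rho$ about $q$. Then every stationary integral $n$-varifold whose support contains $q$ has mass at least $c$.}

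\vspace{0.2cm}

{\sc Proposition B} ([16, Theorem 1.4], see also [17])

{\em Let $\mathcal X\to\Delta$ be a flat projective family over a disc, with trivial relative canonical bundle and an ample line bundle $\mathcal L$. Suppose that the fibres $X_s$, $s\neq0$, are smooth and simply connected, and that $X_0$ is a normal variety with Gorenstein canonical singularities. Let $g_s$ be the Ricci-flat Kaehler metric of $X_s$ in the class $c_1(\mathcal L)$. Then there are a Kaehler metric $g_0$ on the regular part $X_0^{\rm reg}$ and a smooth family of embeddings $j_s:X_0^{\rm reg}\to X_s$, with $j_0$ the inclusion, such that $j_s^*g_s\to g_0$ smoothly on compact sets as $s\to0$.}

\section{Lagrangian surgeries of small volume}

Two submanifolds $L$ and $L'$ intersect {\em cleanly} if $N=L\cap L'$ is a submanifold and $TN=TL\cap TL'$ along $N$. We denote by $\B^k$ the closed unit ball of $\R^k$. Recall that a surgery on an $n$-manifold along an embedded $\S^{n-2}$ replaces a tubular neighbourhood $\B^2\times\S^{n-2}$ by $\S^1\times\B^{n-1}$.

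\begin{theorem}
Let $(X,\omega)$ be a Kaehler manifold of complex dimension $n\geq3$. Let $L$ and $L'$ be closed embedded Lagrangian submanifolds, with $L$ connected and oriented, which intersect cleanly along a submanifold $N$ of dimension $n-1$. Let $D\subset L'$ be an embedded copy of $\B^{n-1}$, transversal to $N$ in $L'$, with $D\cap N=\partial D$.

Then, for each $\eta>0$, there are a closed oriented manifold $\tilde L$, obtained from $L$ by a surgery along $\partial D$, and a Lagrangian immersion $\Phi:\tilde L\to X$ such that
\begin{equation}
\Phi_*[\tilde L]=[L]\in H_n(X,\Z),\qquad \Vol(\Phi)<\Vol(L)+\eta.
\end{equation}

If moreover $H^2(\tilde L,\R)=0$ and $\omega_t$ is a smooth family of Kaehler forms with $\omega_0=\omega$, then for all small $t$ there are $\omega_t$-Lagrangian immersions $\Phi_t:\tilde L\to X$ converging smoothly to $\Phi$ as $t\to0$.
\end{theorem}

\begin{remark}
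{\rm The handle is of the type used in Legendrian ambient surgery [5], and the normal form at the start of the proof is a variant of the one for clean intersections in [15]. We give the construction in full because we need the volume estimate.}
\end{remark}

\begin{remark}
{\rm If $L=\S^2\times\S^{n-2}$ and $\partial D=\{q\}\times\S^{n-2}$ with its standard parametrization, then $\tilde L$ is diffeomorphic to $\S^n$. Indeed, two framings of $\partial D$ differ, up to homotopy, by a map $\S^{n-2}\to O(2)$. Letting $O(2)$ act on $\S^2$ fixing $q$, this map extends to a diffeomorphism of $L$. So all framings give the same manifold as the product framing, namely $(\B^2\times\S^{n-2})\cup(\S^1\times\B^{n-1})=\S^n$.}
\end{remark}

{\it Proof:\/} We first put $L$ in normal form near $D$. Write the points of $\C^n=T^*\R^n$ as $x+iy$, with $x=(x',x_n)\in\R^{n-1}\times\R$, and set
\[
D_0=\{|x'|\leq1,\ x_n=0,\ y=0\},\qquad
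L_0=\{((1+v^2+iv)\xi,\,x_n):\ \xi\in\S^{n-2},\ v,x_n\in\R\}.
\]
We claim that some symplectomorphism from a neighbourhood of $D$ onto a neighbourhood $\mathcal O$ of $D_0$ carries $D$ to $D_0$, respecting the parametrizations, and $L$ to $L_0\cap\mathcal O$.

Extend $D$ to a slightly larger open disc in $L'$ and move this disc by the flow of a vector field transversal to it and tangent to $N$. This gives coordinates $x$ on $L'$ near $D$ in which $D=D_0$ and $N=\{|x'|=1\}$. By Weinstein's neighbourhood theorem they extend to a symplectic chart in which $L'=\R^n$.

Near $\partial D_0$ we use the base coordinates $m=(x'/|x'|,x_n)\in\S^{n-2}\times\R$ and $a=|x'|-1$, with conjugate momenta $\mu$ and $v$. Thus $N=\{\mu=0,\ a=v=0\}$. At a point of $N$, the Lagrangian plane $TL$ contains $TN$, so $d\mu=0$ on it. As $TL\neq TL'$, it follows that $dv\neq0$ on $TL$. Hence $L$ is a graph over the variables $(m,v)$ near $\partial D_0$. The $1$-form $\mu\,dm-a\,dv$ is closed on $L$ and vanishes at the points where $v=0$. So it equals $dG$ for a function $G(m,v)=O(v^2)$, and
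\[
L=\{\mu=d_mG,\ a=-\partial_vG\}.
\]
The submanifold $L_0$ has the same description with $G_0=-v^3/3$. If $K=G_0-G$, the maps
\[
(m,\mu,a,v)\longmapsto(m,\ \mu+\tau\,d_mK,\ a-\tau\,\partial_vK,\ v)
\]
form the Hamiltonian flow of $K$, up to the sign convention, and at $\tau=1$ they carry $L$ to $L_0$. Multiply $K$ by a cut-off function equal to $1$ near $\partial D_0$. Since $K=O(v^2)$, the new flow fixes $\R^n$ pointwise, and it agrees with the previous one near $\partial D_0$. Therefore the image of $L$ coincides with $L_0$ near $\partial D_0$, and neither of these closed sets meets $D_0\setminus\partial D_0$. This proves the claim. We may take $\mathcal O$ convex.

Next we build the handle. If $p$ is a smooth function on an open set of $\R^n$ having $0$ as a regular value, then
\begin{equation}
\{(x,v):\ v^2=p(x)\}\longrightarrow\C^n,\qquad (x,v)\longmapsto x+iv\nabla p(x),
\end{equation}
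is a Lagrangian immersion. In fact, where $v\neq0$ the map $x$ is a local chart, and where $v=0$ the differential is $(\dot x,\dot v)\mapsto\dot x+i\dot v\nabla p$, which is injective. The form $y\,dx$ pulls back to the closed form $v\,dp=2v^2dv$. For $p_0(x)=|x'|-1$, the map (2) parametrizes $L_0$.

Choose smooth functions $\ell_-,\ell_+,\psi:\R\to\R$ such that:
\begin{itemize}
\item $\ell_-(A)=-1$ for $A\leq-2$, $\ell_-(A)<0$ for $A<0$, and $\ell_-(A)=A$ for $A\geq-1/2$;
\item $\ell_+>0$, $\ell_+(A)=1$ for $A\leq0$, and $\ell_+(A)=A$ for $A\geq2$;
\item $\psi$ is even, $\psi(0)=1$, $\psi'<0$ on $(0,1)$, and $\psi=0$ on $[1,\infty)$.
\end{itemize}
Let
\[
P(A,B)=(1-\psi(B))\,\ell_-(A)+\psi(B)\,\ell_+(A).
\]
For $A>0$ we have $P>0$. For $A=0$ we have $P=\psi(B)$, which vanishes only if $|B|\geq1$, and there $P_A=1$. For $A<0$ we have $P=\ell_-+(1-\ell_-)\psi$. So $P\geq0$ exactly when $|B|\leq b(A)$, where $b(A)\in(0,1)$ is determined by $\psi(b)=-\ell_-/(1-\ell_-)$, and $P_B\neq0$ at $B=\pm b(A)$. Hence $0$ is a regular value of $P$. Note also that $b(A)\to1$ as $A\to0^-$.

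For small $\delta>0$ put
\[
A=\frac{|x'|-1}{\delta},\qquad B=\frac{x_n}{\delta},\qquad S=\frac{v}{\sqrt\delta},\qquad p_\delta(x)=\delta\,P(A,B).
\]
The function $p_\delta$ is smooth on $\R^n$, because it does not depend on $x'$ for $|x'|\leq1-2\delta$. Let $W_\delta$ and $W_0$ be the parts of $\{v^2=p_\delta\}$ and $\{v^2=p_0\}$ where $A+B^2\leq9$. At their boundary points we have $A\geq0$, and $A>2$ or $|B|>1$, so $P=A$ nearby. Thus $W_\delta$ and $W_0$, together with their immersions (2), coincide near the boundary. The function $P$ and its gradient are bounded on the region involved, so both images lie within distance $C\sqrt\delta$ of $D_0$, and hence in $\mathcal O$. We define $\Phi:\tilde L\to X$ by replacing the piece $W_0$ of $L$ by $W_\delta$.

Let us identify $\tilde L$. We have $W_0=\{B^2+S^2\leq9\}\times\S^{n-2}$, a tubular neighbourhood of $\partial D$. The planar region $\{P\geq0,\ -2\leq A\leq9-B^2\}$ is a disc whose boundary meets $\{P=0\}$ in two disjoint arcs. The surface $\mathcal A=\{S^2=P\}$ over this region is its double along those arcs, and so it is an annulus. The part of $W_\delta$ where $A\geq-2$ is $\mathcal A\times\S^{n-2}$. The rest is $\Gamma\times\{|x'|\leq1-2\delta\}$, where $\Gamma=\{S^2=2\psi(B)-1\}$ is a boundary circle of $\mathcal A$. So $W_\delta\cong\S^1\times\B^{n-1}$, and $\tilde L$ results from a surgery along $\partial D$.

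Since $\partial W_\delta$ is connected, the orientation of $L\setminus W_0$ extends to $\tilde L$. The two fundamental cycles then differ by a cycle contained in the contractible set $\mathcal O$, so $\Phi_*[\tilde L]=[L]$.

To estimate the volume, observe that for $x'\neq0$ the immersion of $W_\delta$ has the form $(\phi_1\xi,\phi_2)$ studied in [4], where $\xi\in\S^{n-2}$ and
\[
\phi=(\phi_1,\phi_2)=\left(1+\delta A+i\sqrt\delta\,SP_A,\ \ \delta B+i\sqrt\delta\,SP_B\right)
\]
is a Lagrangian surface of $\C^2$. As in [4, Theorem 1], the induced metric is $g_\phi+|\phi_1|^2g_{\S^{n-2}}$, so the volume is at most a constant times the area of $\phi$. On the fixed compact annulus $\mathcal A$ we have $|d\phi|\leq C\sqrt\delta$, so this part has area at most $C\delta$. Where $A\leq-2$, the surface $\phi$ is the product of a segment of length less than $1$ and a closed curve of length at most $C\sqrt\delta$. Therefore $\Vol(\Phi)\leq\Vol(L)+C\sqrt\delta$, with $C$ independent of $\delta$. This proves (1).

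For the last assertion, extend $\Phi$ to a local diffeomorphism $j:E\to X$, where $E$ is an open disc bundle over $\tilde L$. As $H^2(\tilde L,\R)=0$, fibrewise integration and Hodge theory on $\tilde L$ give $j^*(\omega_t-\omega_0)=d\lambda_t$, with $\lambda_t\to0$ smoothly on compact sets. For small $t$, Moser's isotopy for the forms $j^*\omega_0+\tau\,d\lambda_t$, $0\leq\tau\leq1$, is defined near the zero section. Its time-one map $\chi_t$ tends to the identity and satisfies $\chi_t^*j^*\omega_t=j^*\omega_0$. We take $\Phi_t=j\circ\chi_t|_{\tilde L}$.$_{\diamondsuit}$

\section{The hypersurfaces of tridegree $(2,2,n)$}

Let $X\subset\CP^1\times\CP^1\times\CP^{n-1}$, $n\geq3$, be a smooth hypersurface of tridegree $(2,2,n)$, and let $h_1,h_2,h_3$ be the hyperplane classes of the three factors. The canonical bundle of $X$ is trivial. By the Lefschetz hyperplane theorem, $X$ is simply connected and $h^{k,0}(X)=0$ for $0<k<n$, so its Ricci-flat Kaehler metrics have holonomy $SU(n)$ (see [2]). The same theorem shows that $H_{n-1}(X,\Z)$ is torsion free. By universal coefficients and Poincar\'e duality, $H_n(X,\Z)$ is torsion free too.

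For $|t|<1$ we denote by $\omega_t$ the Ricci-flat Kaehler form with
\[
[\omega_t]=(1+t)h_1+(1-t)h_2+h_3.
\]

\subsection{A degeneration with two real structures}

Let $[z_0:\dots:z_3]$ and $[w_0:\dots:w_{n-1}]$ be homogeneous coordinates on $\CP^3$ and $\CP^{n-1}$, and consider the quadrics
\[
Q_s=\{z_1^2+z_2^2+z_3^2=s\,z_0^2\}\subset\CP^3,\qquad s\in\C.
\]
For $s\neq0$ we have $Q_s\cong\CP^1\times\CP^1$, with hyperplane class $h_1+h_2$. The quadric $Q_0$ is a cone with vertex $o=[1:0:0:0]$. Given a form $F$ of bidegree $(2,n)$, we put
\[
Y=\{F=0\}\subset\CP^3\times\CP^{n-1},\qquad X_s=Y\cap(Q_s\times\CP^{n-1}).
\]
In the chart $z_0=w_0=1$ we write $F$ as $f(z,w)$, with $z\in\C^3$ and $w\in\C^{n-1}$.

We fix once and for all a form $F$ with real coefficients, even in $z_2$, satisfying the following conditions.
\begin{itemize}
\item[(i)] The restrictions of $F$ to $(Q_0\setminus\{o\})\times\CP^{n-1}$ and to $\{o\}\times\CP^{n-1}$ vanish transversally.
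\item[(ii)] For $z\in\R^3$ with $|z|\leq1/2$, the function $f(z,\cdot)$ vanishes transversally in $\{w\in\R^{n-1}:|w|<2\}$, along a radial graph $O_z$ over $\S^{n-2}$ that depends smoothly on $z$.
\item[(iii)] For $0<s\leq1$, the zero set of the real function
\[
\varphi_s(u,w)=f\big(\sqrt{s+u^2},\,iu,\,0,\,w\big)
\]
in the ball of radius $2$ of $\R\times\R^{n-1}$ is a smooth radial graph over $\S^{n-1}$.
\end{itemize}
To see that $F$ exists, start from
\[
F_*=w_0^{n-2}\left(z_0^2(w_1^2+\dots+w_{n-1}^2)-(z_0^2+z_2^2)w_0^2\right).
\]
For $F_*$, the functions in (ii) and (iii) are $|w|^2-1-z_2^2$ and $|w|^2+u^2-1$. If $F$ is real, even in $z_2$ and close to $F_*$, the corresponding functions are $C^1$-close to these. The closeness is uniform in $s$, because $|\partial_u\sqrt{s+u^2}|\leq1$. So (ii) and (iii) hold for such $F$. The forms even in $z_2$ include all the monomials $z_i^2w_j^n$, so they have no base points. By Bertini's theorem, (i) holds outside a proper algebraic subset of this linear system, and hence for a dense set of its real members.

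By (i), $Z=\{w\in\CP^{n-1}:F(o,w)=0\}$ is a smooth hypersurface. There is also $r\in(0,1/2)$ such that the projection $\pi:Y\to\CP^3$ is a proper holomorphic submersion over the ball $B_{2r}=\{z\in\C^3:|z|<2r\}$. Over this ball, $X_s$ is locally the product of $Q_s$ and $\C^{n-2}$. Outside $\pi^{-1}(B_r)$, the transversality in (i) persists for small $s$ by compactness. Hence $X_s$ is a smooth hypersurface of tridegree $(2,2,n)$ for all small $s\neq0$.

The fibre $X_0$ is connected, being an ample divisor in $Q_0\times\CP^{n-1}$. It is singular exactly along $\{o\}\times Z$, where it is locally the product of a surface node and $\C^{n-2}$. So it is a normal variety with Gorenstein canonical singularities. By adjunction, the relative canonical bundle of the family is trivial. Thus Proposition B applies with $\mathcal L=\mathcal O(1,1)$, and $g_s$ is the metric of $(X_s,\omega_0)$.

From now on $s$ is real and small, with $0<s<r^2$.

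\begin{lemma}
The manifold $(X_s,\omega_0)$ contains a special Lagrangian submanifold $L\cong\S^2\times\S^{n-2}$ such that:
\begin{enumerate}
\item $[L]\neq0$ and $\Vol(L)\leq C\sqrt s$, with $C$ independent of $s$.
\item There are $L'$ and $D$ satisfying the hypotheses of Theorem 1, with $\partial D=\{q\}\times\S^{n-2}$ parametrized in the standard way.
\end{enumerate}
\end{lemma}

{\it Proof:\/} Let $\kappa$ be the conjugation of all the coordinates, and let $\kappa'$ be its composition with $z_2\mapsto-z_2$. Both are antiholomorphic involutions of $X_s$ that reverse the class $c_1(\mathcal L)$. So their fixed sets are totally geodesic Lagrangian submanifolds for $\omega_0$. By (ii),
\[
L=\{(z,w)\in\R^3\times\R^{n-1}:\ |z|^2=s,\ w\in O_z\}
\]
is a connected component of the fixed set of $\kappa$, and $(z/|z|,w/|w|)$ identifies it with $\S^2\times\S^{n-2}$. It is orientable and minimal, hence special Lagrangian. In particular $[L]\neq0$.

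Let $\Theta_s$ be the residue form of the complete intersection $X_s$. In our chart it is determined by
\[
d(z_1^2+z_2^2+z_3^2)\wedge df\wedge\Theta_s=dz_1\wedge dz_2\wedge dz_3\wedge dw_1\wedge\dots\wedge dw_{n-1}.
\]
It is a holomorphic volume form, so we may take $\Omega=a_s\Theta_s$ with $a_s>0$. The number $a_s^2\int_{X_s}|\Theta_s\wedge\bar\Theta_s|$ is a fixed multiple of $\int_{X_s}\omega_0^n$, and so it does not depend on $s$. Since $\Theta_s\to\Theta_0\neq0$ on compact subsets of $X_0^{\rm reg}$, the integrals $\int_{X_s}|\Theta_s\wedge\bar\Theta_s|$ have a positive lower bound. Hence $a_s$ is bounded above, and
\[
\Vol(L)=a_s\int_L|\Theta_s|
=a_s\int_{|z|^2=s}\frac{1}{2\sqrt s}\left(\int_{O_z}\frac{d\mathcal H^{n-2}}{|\nabla_wf|}\right)d\mathcal H^2(z)\leq C\sqrt s.
\]
Here we used that the sphere has area $4\pi s$ and that the inner integral is bounded, by (ii). This proves 1.

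Let $L'$ be the fixed set of $\kappa'$. In the chart, it consists of the points of $X_s$ with $z_1,z_3,w$ real and $z_2$ imaginary. Then $N=L\cap L'=L\cap\{z_2=0\}\cong\S^1\times\S^{n-2}$. At the points of $N$, the form $d\,\Re z_2$ vanishes on $TL'$ but not on $TL$. So $TL\neq TL'$ and the intersection is clean. Set
\[
D=\left\{\big(\sqrt{s+u^2},\,iu,\,0,\,w\big):\ u\geq0,\ w\in\R^{n-1},\ u^2+|w|^2<4,\ \varphi_s(u,w)=0\right\}.
\]
This set is contained in $L'$. By (iii), it is an embedded $(n-1)$-disc, parametrized radially by a hemisphere. It meets $L$ exactly where $u=0$, that is, along $\partial D=\{q\}\times O_q$ with $q=(\sqrt s,0,0)$. At those points $d\,\Im z_2$ vanishes on $TN$ but not on $TD$. So $D$ is transversal to $N$ in $L'$, which proves 2.$_{\diamondsuit}$

\begin{lemma}
Let $U_s=X_s\cap\pi^{-1}(B_r)$. There is $c>0$ such that, for each small $s$, there is $t_1(s)>0$ with the following properties:
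\begin{enumerate}
\item If $|t|<t_1(s)$, every stationary integral $n$-varifold of $(X_s,\omega_t)$ with mass less than $c$ is supported in $U_s$.
\item If $0<|t|<1$, every $\omega_t$-Lagrangian cycle supported in $U_s$ is null-homologous in $X_s$.
\end{enumerate}
\end{lemma}

\begin{remark}
{\rm Assertion 2 is false for $t=0$, as the submanifold $L\subset U_s$ shows. The disc $D$, along which the handle is attached, leaves $U_s$.}
\end{remark}

{\it Proof:\/} The set $\mathcal K=X_0\setminus\pi^{-1}(B_{r/2})$ is a compact subset of $X_0^{\rm reg}$. As $s\to0$, the points of $X_s\setminus U_s$ accumulate only at interior points of $\mathcal K$. So $X_s\setminus U_s\subset j_s(\mathcal K)$ for small $s$. By Proposition B, the metrics $j_s^*g_s$ converge smoothly on a neighbourhood of $\mathcal K$. Hence there are $\rho,\Lambda>0$, independent of $s$, such that the hypotheses of Proposition A hold for $g_s$ at every point of $X_s\setminus U_s$, with constants $2\rho$ and $\Lambda/2$.

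For fixed $s$ we have $\omega_t\to\omega_0$ smoothly as $t\to0$. So the same hypotheses hold for $\omega_t$, with constants $\rho$ and $\Lambda$, when $|t|$ is small. This proves 1, with $c=c(n,\rho,\Lambda)$.

To prove 2, note that $\pi^{-1}(B_r)\cong B_r\times Z$ as a smooth bundle over $B_r$, by Ehresmann's theorem. So $U_s\cong(Q_s\cap B_r)\times Z$. The set
\[
Q_s\cap B_r=\{x+iy\in\C^3:\ |x|^2-|y|^2=s,\ \langle x,y\rangle=0,\ |x|^2+|y|^2<r^2\}
\]
deformation retracts onto the real sphere $\Sigma=\{y=0\}$. Therefore $U_s$ is homotopy equivalent to $\Sigma\times Z$.

We compute the restriction of $[\omega_t]$ to $U_s$. The class $h_1+h_2$ restricts to zero, since it is pulled back from $B_r$. The class $h_3$ extends to $\pi^{-1}(B_r)$, so it restricts to the pull-back of the hyperplane class $h$ of $Z$. Under $Q_s\cong\CP^1\times\CP^1$ the sphere $\Sigma$ is the antidiagonal, so $h_1-h_2$ restricts to a class $e\in H^2(\Sigma,\R)$ with $\int_\Sigma e=\pm2$. Thus
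\[
[\omega_t]|_{U_s}=te+h.
\]
As $t\neq0$, we can give $\Sigma$ a complex structure for which $te$ is positive. Then $te+h$ is a Kaehler class on the compact manifold $\Sigma\times Z$, whose complex dimension is $n-1$. By the hard Lefschetz theorem, the product with $[\omega_t]$ is an isomorphism
\[
H^{n-2}(U_s,\R)\longrightarrow H^{n}(U_s,\R).
\]
So every closed $n$-form $\zeta$ of $X_s$ can be written on $U_s$ as $\zeta=\omega_t\wedge\alpha+d\gamma$. If $T$ is a Lagrangian cycle supported in $U_s$, then
\[
T(\zeta)=T(\omega_t\wedge\alpha)+\partial T(\gamma)=0.
\]
Hence $[T]$ vanishes in real homology. It vanishes in $H_n(X_s,\Z)$ as well, because this group is torsion free.$_{\diamondsuit}$

\subsection{The minimizing cycles}

We can now state and prove the main result.

\begin{theorem}
For every $n\geq3$ there is $c>0$ with the following property. Given $\varepsilon\in(0,c)$, there are a smooth hypersurface $X\subset\CP^1\times\CP^1\times\CP^{n-1}$ of tridegree $(2,2,n)$, a non-zero class $\beta\in H_n(X,\Z)$ and $t_0>0$ such that, for $0<|t|<t_0$, the Calabi-Yau manifold $(X,\omega_t)$ satisfies:
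\begin{enumerate}
\item The class $\beta$ is represented by a Lagrangian immersion of $\S^n$ with volume less than $\varepsilon$.
\item If $V$ is a stationary integral $n$-varifold with mass less than $c$, every Lagrangian cycle contained in the support of $V$ is null-homologous.
\end{enumerate}
In particular, every stationary Lagrangian cycle that is not null-homologous has mass at least $c$. This applies to every non-zero special Lagrangian cycle, whatever its phase.
\end{theorem}

\begin{remark}
{\rm The parameter $t$ may be taken rational, so that the Kaehler class is rational. When $n$ is odd, one can make the double points of the sphere transversal and remove each of them by a small Lagrangian surgery compatible with the orientation (see [14]). So for odd $n$, and in particular for $n=3$, the class $\beta$ also contains an {\em embedded} oriented Lagrangian submanifold with volume less than $\varepsilon$.}
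\end{remark}

{\it Proof:\/} Let $c$ be the constant of Lemma 2. It depends only on $n$, since $F$ and $r$ have been fixed. Choose $s$ so small that the submanifold $L$ of Lemma 1 has volume less than $\varepsilon/2$, and put $X=X_s$ and $\beta=[L]$.

By Lemma 1, Theorem 1 with $\eta=\varepsilon/2$, and Remark 2, the class $\beta$ is represented by an $\omega_0$-Lagrangian immersion of $\S^n$ with volume less than $\varepsilon$. As $n\geq3$, we have $H^2(\S^n,\R)=0$. So the last part of Theorem 1 gives 1 for all small $t$. If also $0<|t|<t_1(s)$, the two parts of Lemma 2 give 2.$_{\diamondsuit}$

\vspace{0.2cm}

In the next two results, $(X,\omega_t)$, $\beta$, $\varepsilon$ and $c$ are as in Theorem 2.

\begin{corollary}
Let $T$ be a Lagrangian minimizer in $\beta$, and let $T'$ be a cycle of least mass among all the cycles in $\beta$. Then:
\begin{enumerate}
\item No component of $T$ is stationary. In particular, $T$ is not stationary and has no special Lagrangian component.
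\item No component $T_1$ of $T$ is given by a smooth immersion of a closed oriented manifold with volume $\M(T_1)$.
\item $T'$ is not Lagrangian, and $\M(T')<\M(T)<\varepsilon$.
\item If $\beta=\sum_j[T_j]$, where the $T_j$ are special Lagrangian cycles of arbitrary phases, then $\sum_j\M(T_j)\geq c$.
\end{enumerate}
\end{corollary}

{\it Proof:\/} The sphere of Theorem 2 is a competitor, so $\M(T')\leq\M(T)<\varepsilon<c$. Let $T_1$ be a component of $T$. Then $\|T\|=\|T_1\|+\|T-T_1\|$, so $T_1$ and $T-T_1$ are Lagrangian. Also $[T_1]\neq0$, for otherwise $T-T_1$ would be a Lagrangian cycle in $\beta$ with less mass than $T$. As $\M(T_1)<c$, Theorem 2 shows that $T_1$ is not stationary. This proves 1.

An immersion as in 2 would be Lagrangian. By the minimality of $T$, it would minimize the volume among its Lagrangian deformations. By the second fact recalled in section 2 it would be minimal, which contradicts 1.

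The cycle $T'$ is stationary and not null-homologous, and its mass is less than $c$. So it is not Lagrangian. This applies to every cycle of least mass in $\beta$, so $T$ is not one of them, and 3 follows. Finally, some $T_j$ in 4 is non-zero, and its mass is at least $c$.$_{\diamondsuit}$

\begin{remark}
{\rm Theorem 2 shows that {\em no} Lagrangian cycle in $\beta$ with mass less than $c$ is stationary. So the failure persists if one minimizes over a smaller family of Lagrangian cycles that contains our sphere, such as Lagrangian maps of $\S^n$ or projections of Legendrian cycles. The proof also shows that the support of $T$ contains a point outside $U_s$. Around that point the geometry of $X$ is bounded independently of $\varepsilon$, while $\M(T)<\varepsilon$. So Lagrangian minimizers satisfy no lower mass bound in terms of the local geometry. This is a compact, homological counterpart of the thin cylinders of [11] (see also [13]).}
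\end{remark}

Our last result concerns the mean curvature flow. An integral Brakke flow $(\mu_\tau)_{\tau\geq0}$ has non-increasing total mass. For almost every $\tau$, the measure $\mu_\tau$ is the mass measure of an integral varifold with square integrable mean curvature, and
\begin{equation}
\int_0^\infty\!\!\int_X|H|^2\,d\mu_\tau\,d\tau\leq\mu_0(X).
\end{equation}
By [9], every cycle $T_0$ is the initial datum of such a flow, which carries cycles $T_\tau$ homologous to $T_0$ with $\|T_\tau\|\leq\mu_\tau$. The smooth flow preserves the Lagrangian condition, but it develops singularities even when the Maslov class vanishes (see [12] for $n=2$). For the sphere of Theorem 2, the Lagrangian condition is eventually lost.

\begin{corollary}
Let $(\mu_\tau)_{\tau\geq0}$ be an integral Brakke flow in $(X,\omega_t)$ with $\mu_0(X)<c$, and let $T_\tau$ be cycles in $\beta$ with $\|T_\tau\|\leq\mu_\tau$. Then $T_\tau$ fails to be Lagrangian for all $\tau$ outside a set of finite measure.
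\end{corollary}

{\it Proof:\/} Suppose not. By (3), there are times $\tau_k$ at which $T_{\tau_k}$ is Lagrangian, $\mu_{\tau_k}$ comes from an integral varifold $V_k$, and $\int|H|^2d\mu_{\tau_k}\to0$. By the compactness theorems of [1] and [7], along a subsequence $V_k$ converges to a stationary integral varifold $V$ with mass less than $c$, and $T_{\tau_k}$ converges to a Lagrangian cycle $T$ in $\beta$. By the lower semicontinuity of mass, $\|T\|\leq\|V\|$. So $T$ is contained in the support of $V$, which contradicts Theorem 2.$_{\diamondsuit}$

\begin{remark}
{\rm We do not claim that $\beta$ is not a sum of classes of special Lagrangian cycles. What we have proved is that any such decomposition has total volume more than $c/\varepsilon$ times that of the Lagrangian minimizer, so that no volume decreasing process starting from our sphere can reach it. Nor do we claim that the sphere is almost calibrated or unobstructed in the sense of Floer theory, so our results do not bear on conjectures that make those assumptions.}
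\end{remark}

\end{document}
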